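# Identifying all entangled states that are useful for continuous variable teleportation of coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which bipartite states allow coherent states to be teleported with a fidelity above the classical threshold, when the parties may use any local operations and classical communication (LOCC). The shared state may be mixed, non-Gaussian and of any dimension. We prove that it is useful if and only if it is one-copy distillable. The criterion is the same for every Gaussian distribution of the input amplitude, and postselection does not change it. More precisely, let $\frac12+\nu$ be the largest two-qubit singlet fraction obtainable from the state. For completely unknown coherent states, the optimal fidelity lies between $\frac12+\frac12\nu^2$ and $\frac12+3\nu$, and neither exponent can be improved. We apply the criterion to the states generated by the number-conserving operator $s\hat a\hat a^\dagger+t\hat a^\dagger\hat a$ and a beam splitter. Coherent and thermal inputs were previously reported to give no teleportation advantage in this scheme. After local processing, every nontrivially operated coherent input gives one, and so do thermal inputs of any nonzero temperature over almost the whole range of $s$.

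## 1. Introduction

Teleportation of coherent states is a standard test of entanglement in continuous variable (CV) optics. The Braunstein–Kimble (BK) protocol [1] performs it with homodyne detection and a displacement. Without entanglement the fidelity cannot exceed $1/2$ for completely unknown amplitudes, and the threshold is also known for Gaussian distributions of amplitudes [2–5]. Exceeding the threshold proves that the shared state is entangled. The converse question, of which entangled states allow it to be exceeded, is our subject.

For Gaussian states the answer is known. Local Gaussian processing can raise the fidelity [6], and it takes every entangled two-mode Gaussian state above $1/2$ [7, 8]. All such states are also distillable [9]. Relating entanglement to coherent-state fidelity in general was noted as an open problem in [10].

Non-Gaussian states have mostly been studied one family at a time. The proposed indicators of usefulness include affinity to the squeezed vacuum [11], Einstein–Podolsky–Rosen (EPR) correlations [12, 13] and quadrature squeezing [13, 14]. The best BK resource at fixed energy was found in [15]. Dhar, Chatterjee and Ghosh [16] considered the generalised superposition of products (GSP) operator $s\hat a\hat a^\dagger+t\hat a^\dagger\hat a$, followed by a beam splitter. They found that it entangles coherent and thermal inputs, but that the BK fidelity of the outputs does not exceed $1/2$. They concluded that these states are not teleportation resources, because they lack EPR correlations.

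For qubit teleportation there is a complete theory. The optimal fidelity is fixed by the singlet fraction attainable by LOCC [17], and the classical value can be exceeded exactly when the state is one-copy distillable [18–21]. That theory averages over all unitaries on the signal, an operation that does not preserve coherent states. To our knowledge no corresponding criterion has been obtained for coherent states.

Our results are the following.

1) For every bipartite state $\rho$ and every Gaussian distribution of inputs with inverse width $\lambda\ge0$, the optimal LOCC fidelity satisfies
$$
\frac{2\,\nu(\rho)^2}{(2+\lambda)^2}\;\le\;F_\lambda(\rho)-F^{\rm cl}_\lambda\;\le\;3\,\nu(\rho). \tag{1}
$$
Here $F^{\rm cl}_\lambda$ is the classical threshold and $\frac12+\nu(\rho)$ is the optimal singlet fraction. At $\lambda=0$ both exponents are optimal.

2) Consequently, a state is useful if and only if it is one-copy distillable. Some states with a non-positive partial transpose (NPT) are useless, even with postselection, and several copies of a useless state can be useful.

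3) The GSP operated coherent states of [16] are all useful, as are the thermal ones for $0\le s\le0.984$. Explicit deterministic protocols reach $0.65$ and $0.583$ in two examples.

4) EPR correlations are sufficient for usefulness but not necessary.

The main new ingredient is an LOCC channel from two modes to two qubits, whose output singlet fraction is an exact affine function of the teleportation fidelity.

Section 2 defines the quantities in (1). Sections 3 and 4 describe the GSP operated states and their entanglement. Section 5 proves (1) and applies it, section 6 treats EPR correlations, and section 7 discusses the results. The appendix proves that the quadratic lower bound is optimal.

## 2. Measures of teleportation power

Alice and Bob share a state $\rho$ on arbitrary separable Hilbert spaces. LOCC protocols have finitely many rounds and may have continuous outcomes. On a finite-dimensional input, such a protocol is a sum or integral of terms with product Kraus operators.

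*Coherent states:* Alice receives $|\alpha\rangle$ with probability density $p_\lambda(\alpha)=\frac{\lambda}{\pi}e^{-\lambda|\alpha|^2}$. A protocol $\mathcal T$ acts on this signal and on $\rho$, and leaves one mode with Bob. For $\lambda>0$ we define
$$
F_\lambda(\rho)=\sup_{\mathcal T}\int d^2\alpha\;p_\lambda(\alpha)\,\langle\alpha|\mathcal T(|\alpha\rangle\langle\alpha|\otimes\rho)|\alpha\rangle .
$$
For $\lambda=0$ we replace the average by the infimum over $\alpha$, so that $F_0\le F_\lambda$. The classical threshold is [3]
$$
F^{\rm cl}_\lambda=\frac{1+\lambda}{2+\lambda}=\frac1{1+x},\qquad x=\frac1{1+\lambda}\in(0,1].
$$
We call $\rho$ *useful* if $F_\lambda(\rho)>F^{\rm cl}_\lambda$.

A heralded protocol is one that may declare failure. We denote its mean success probability by $P$, and its mean fidelity conditioned on success by $F$.

*Singlet fraction:* Let $\Phi$ be the projector on $(|00\rangle+|11\rangle)/\sqrt2$. We define
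$$
\nu(\rho)=\sup_\Lambda\,{\rm tr}[\Phi\,\Lambda(\rho)]-\tfrac12 ,
$$
where $\Lambda$ ranges over trace-preserving LOCC maps to two qubits. Preparing $|00\rangle$ gives singlet fraction $\frac12$, so $0\le\nu\le\frac12$.

The state $\rho$ is *one-copy distillable* if there are bounded maps $A,B$ into $\mathbb C^2$ such that $(A\otimes B)\rho(A\otimes B)^\dagger$ is entangled. This is equivalent to $\nu(\rho)>0$, by the following standard argument [18, 19].

An entangled two-qubit state can be filtered locally to a singlet fraction above $\frac12$ [18]. Preparing $|00\rangle$ when the filters fail then gives $\nu>0$. Conversely, suppose that $\Lambda$ gives a singlet fraction above $\frac12$. By continuity it does so on some finite-dimensional local truncation of $\rho$. One of its product Kraus terms then has normalised singlet fraction above $\frac12$, and is therefore entangled.

## 3. GSP operated output states

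For $s+t\ne0$ the GSP operator equals $(s+t)(\hat n+\kappa)$, where $\kappa=s/(s+t)$. For $s+t=0$ it is a multiple of the identity, and we exclude this case. The range $0\le s\le1$, $t=\sqrt{1-s^2}$ corresponds to $0\le\kappa\le1$. The beam splitter maps $\hat a^\dagger\to(\hat a^\dagger-\hat b^\dagger)/\sqrt2$ and $\hat b^\dagger\to(\hat a^\dagger+\hat b^\dagger)/\sqrt2$. We recall the output states of [16], without any low-intensity truncation.

### 3.1. Single-mode input states

*Coherent state:* We have $(\hat n+\kappa)|\alpha\rangle=D(\alpha)[(\kappa+|\alpha|^2)|0\rangle+\alpha|1\rangle]$, where $D$ is the displacement operator. After mixing with the vacuum, the output is, up to local displacements and normalisation,
$$
(\kappa+|\alpha|^2)|00\rangle+\frac{\alpha}{\sqrt2}\big(|10\rangle-|01\rangle\big). \tag{2}
$$

*Thermal state:* For mean photon number $\bar n>0$, put $r=\bar n/(1+\bar n)$. The operated state is diagonal in the Fock basis, with probabilities $p_n\propto r^n(n+\kappa)^2$. The output is
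$$
\sum_np_n|\phi_n\rangle\langle\phi_n|,\qquad|\phi_n\rangle=2^{-n/2}\sum_k(-1)^k\binom nk^{1/2}|n-k,k\rangle. \tag{3}
$$

### 3.2. Two-mode input states

Here each input is operated on separately before the beam splitter. Up to local displacements, the coherent inputs $|\alpha\rangle,|\beta\rangle$ give
$$
\Big[\kappa_1+|\alpha|^2+\alpha\frac{\hat a^\dagger-\hat b^\dagger}{\sqrt2}\Big]\Big[\kappa_2+|\beta|^2+\beta\frac{\hat a^\dagger+\hat b^\dagger}{\sqrt2}\Big]|00\rangle. \tag{4}
$$
Two thermal inputs give the beam-splitter image of a product of two Fock-diagonal states.

## 4. Entanglement properties

We now check which of these states are one-copy distillable. Every entangled pure state is, as one sees by projecting on two of its Schmidt vectors.

*Single-mode coherent state:* The state (2) has concurrence
$$
C=\frac{|\alpha|^2}{(\kappa+|\alpha|^2)^2+|\alpha|^2},
$$
which is positive for every $\alpha\neq0$.

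*Single-mode thermal state:* We use the link between photon statistics and partial transposition found in [22]. Project (3) on Alice's levels $\{n-1,n\}$ and Bob's levels $\{0,1\}$, with $n\ge1$. The partial transpose has a principal minor, on $|n-1,0\rangle$ and $|n,1\rangle$, equal to
$$
4^{-n}\big[(n+1)p_{n-1}p_{n+1}-n\,p_n^2\big].
$$
With $u=n+\kappa$, this is negative when $(1-u^{-2})^2<n/(n+1)$. It is enough that $|1-u^{-2}|<1/\sqrt2$.

Put $\kappa_0=\sqrt{2+\sqrt2}-1\approx0.8478$. The last inequality holds throughout $\kappa_0\le u<\kappa_0+1$. For every $\kappa<\kappa_0$, some $n\ge1$ places $u$ in this interval. Hence (3) is one-copy distillable for all $\kappa<\kappa_0$ and all $\bar n>0$. This covers $0\le s\le0.984$.

In the other direction,
$$
n!\,(n+\kappa)^2=\int_0^\infty R(y)\,y^ne^{-y}dy,\qquad R(y)=y^2+(2\kappa-3)y+(\kappa-1)^2 .
$$
The Glauber–Sudarshan function of the input is therefore a positive Gaussian times $R(|z|^2/r)$. It is nonnegative for $\kappa\ge5/4$, and (3) is then separable.

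*Two-mode states:* The polynomial in (4) is a product of linear factors. For a product state, each irreducible factor would involve only $\hat a^\dagger$ or only $\hat b^\dagger$. Thus (4) is entangled unless $\alpha=\beta=0$.

For two thermal inputs with $s_1=0$, the output has no population in $|00\rangle$. If $s_2\neq0$, it has a nonzero coherence between $|10\rangle$ and $|01\rangle$. If $s_2=0$, it has one between $|20\rangle$ and $|02\rangle$. In either case the corresponding two-qubit projection is NPT.

## 5. Average fidelity of continuous variable teleportation

**Theorem.** *Inequality (1) holds for every state $\rho$ and every $\lambda\ge0$. Moreover, for $\lambda>0$ every heralded protocol satisfies*
$$
P\,(F-F^{\rm cl}_\lambda)\le3\,\nu(\rho). \tag{5}
$$

The proof occupies sections 5.1–5.3. We repeatedly use the fact that a bounded two-mode operator is determined by its expectation values in the coherent states $|z,w\rangle$.

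### 5.1. The fidelity as an expectation value

This step follows Namiki [4]. Let $\lambda>0$. Alice prepares locally the state $|\Psi\rangle=\sqrt{1-x}\sum_nx^{n/2}|n,n\rangle$, keeps the first mode, and uses the second as the signal. Let $\omega$ be the unnormalised state of the kept mode and Bob's output on success. It is obtained from $\rho$ by LOCC.

Projecting the kept mode on $|\bar\beta\rangle$ turns $|\Psi\rangle$ into $\sqrt{1-x}\,e^{-(1-x)|\beta|^2/2}|\sqrt x\beta\rangle$. Substituting $\alpha=\sqrt x\beta$ and using $\lambda=(1-x)/x$, we obtain
$$
{\rm tr}\,\omega=P,\qquad{\rm tr}[\omega\,\Omega_x]=PF,\qquad\Omega_x=\int\frac{d^2\beta}{\pi}\,|\bar\beta\rangle\langle\bar\beta|\otimes|\sqrt x\beta\rangle\langle\sqrt x\beta|. \tag{6}
$$
The operator $\Omega_x$ lies between $0$ and $I$. A Gaussian integral gives
$$
\langle z,w|\Omega_x|z,w\rangle=\frac{e^{-|\Delta|^2/(1+x)}}{1+x},\qquad\Delta=w-\sqrt x\,\bar z. \tag{7}
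$$

### 5.2. Extracting an entangled qubit pair

For each $x\in(0,1]$ we construct a trace-preserving LOCC map $\mathcal E$ from two modes to two qubits. Its adjoint will satisfy
$$
\mathcal E^\dagger\big(\Phi-\tfrac12\big)=\tfrac13\big(\Omega_x-F^{\rm cl}_\lambda\big). \tag{8}
$$

*Alice's measurement:* She applies the instrument with Kraus operators
$$
A_\alpha=\frac{|0\rangle\langle0|+\sqrt x\,|1\rangle\langle1|}{\sqrt{1+x}}\,D^\dagger(\alpha)
$$
and measure $d^2\alpha/\pi$, and sends $\alpha$ to Bob. The instrument is complete, because $\int\frac{d^2\alpha}{\pi}D(\alpha)|n\rangle\langle n|D^\dagger(\alpha)=I$ for each $n$.

*Bob's measurement:* He applies $D^\dagger(\sqrt x\,\bar\alpha)$, followed by the Kraus operators
$$
B_\gamma=\sqrt{g(\gamma)}\,\big(|0\rangle\langle\gamma|+|1\rangle\langle\gamma|\hat b\big)
$$
with measure $d^2\gamma/\pi$. Here $|\gamma\rangle$ is a coherent state, and
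$$
g(\gamma)=\frac23\int_0^1\frac{du}{u}\,h(u)\,e^{-(1/u-1)|\gamma|^2},\qquad h(u)=\frac1{1+x-xu}\le1 .
$$
We have $\int\frac{d^2\gamma}{\pi u}e^{-(1/u-1)|\gamma|^2}|\gamma\rangle\langle\gamma|=u^{\hat n}$. The operator $\int\frac{d^2\gamma}{\pi}B_\gamma^\dagger B_\gamma$ is therefore diagonal in the Fock basis, with entries
$$
\frac23\int_0^1h(u)\,(u^n+nu^{n-1})\,du .
$$
These are at most $\frac23$ for $n=0$, and at most $\frac23(\frac12+1)=1$ for $n\ge1$. Bob can thus complete his instrument with one failure outcome. On failure both parties prepare $|0\rangle$, which contributes zero to $\Phi-\frac12$.

*Proof of (8):* Take the input $|z,w\rangle$ and put $v=z-\alpha$. Bob's displaced amplitude is $w'=\Delta+\sqrt x\,\bar v$. Up to a phase, the output for outcomes $\alpha,\gamma$ is
$$
\sqrt{\frac{g(\gamma)}{1+x}}\;e^{-|v|^2/2}\,\langle\gamma|w'\rangle\;\big(|0\rangle+\sqrt x\,v|1\rangle\big)\otimes\big(|0\rangle+w'|1\rangle\big).
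$$
On an unnormalised vector $(|0\rangle+\xi|1\rangle)\otimes(|0\rangle+\eta|1\rangle)$, the expectation of $\Phi-\frac12$ is
$$
\tfrac12\big[|1+\xi\eta|^2-(1+|\xi|^2)(1+|\eta|^2)\big]=-\tfrac12|\eta-\bar\xi|^2 .
$$
In our case $\eta-\bar\xi=\Delta$, whatever the outcomes. Therefore
$$
\langle z,w|\mathcal E^\dagger(\Phi-\tfrac12)|z,w\rangle=-\frac{|\Delta|^2}{2(1+x)}\int\frac{d^2v\,d^2\gamma}{\pi^2}\,g(\gamma)\,e^{-|v|^2-|\gamma-\Delta-\sqrt x\bar v|^2}.
$$
The integrand is positive, so we may integrate in any order. The $v$ integral gives $(1+x)^{-1}e^{-|\gamma-\Delta|^2/(1+x)}$. The $\gamma$ integral at fixed $u$ is then
$$
\int\frac{d^2\gamma}{\pi u(1+x)}\,e^{-(1/u-1)|\gamma|^2-|\gamma-\Delta|^2/(1+x)}=h(u)\,e^{-(1-u)h(u)|\Delta|^2}.
$$
Since $\frac{d}{du}[(1-u)h(u)]=-h(u)^2$, the remaining integral is elementary:
$$
\langle z,w|\mathcal E^\dagger(\Phi-\tfrac12)|z,w\rangle=-\frac{|\Delta|^2}{3(1+x)}\int_0^1h^2\,e^{-(1-u)h|\Delta|^2}du=\frac{e^{-|\Delta|^2/(1+x)}-1}{3(1+x)} .
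$$
Comparison with (7) proves (8).

*The upper bound:* Run a given teleportation protocol as in section 5.1. Apply $\mathcal E$ if it succeeds, and prepare $|00\rangle$ otherwise. This is a trace-preserving LOCC map on $\rho$. By (6) and (8), its singlet fraction is $\frac12+\frac13P(F-F_\lambda^{\rm cl})$. This proves (5).

Taking $P=1$ gives the upper bound in (1) for $\lambda>0$. The case $\lambda=0$ follows from $F_0\le F_\lambda$ by letting $\lambda\to0$.

### 5.3. Teleporting with an entangled qubit pair

Consider the BK protocol with gain $x$. Alice measures the commuting quadratures of $\hat a_{\rm in}-\hat a^\dagger$, with result $\mu$, and Bob displaces his mode by $x\mu$. The mean fidelity with a two-mode resource $\sigma$ has the form ${\rm tr}[\sigma\,\Xi_x]$, with $\Xi_x$ bounded.

For the resource $|z,w\rangle$, the result $\mu$ is a complex Gaussian variable of mean $\alpha-\bar z$ and variance $1$. The fidelity is $e^{-|w+x\mu-\alpha|^2}$. When $\alpha$ is drawn from $p_\lambda$, the variable $w+x\mu-\alpha$ is Gaussian with mean $w-x\bar z$ and variance $x^2+(1-x)^2/\lambda=x$. Hence
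$$
\langle z,w|\Xi_x|z,w\rangle=\frac{e^{-|w-x\bar z|^2/(1+x)}}{1+x}. \tag{9}
$$
For $x=1$ this holds for each $\alpha$ separately, and $\Xi_1=\Omega_1$. The vacuum resource gives exactly $F^{\rm cl}_\lambda$.

Multiplying (9) by $e^{|z|^2+|w|^2}$ and expanding gives the Fock matrix elements. Restricted to the levels $0,1$ of each mode,
$$
(1+x)^2(\Xi_x-F^{\rm cl}_\lambda)=x\big(|00\rangle\langle11|+|11\rangle\langle00|\big)-x^2|10\rangle\langle10|-|01\rangle\langle01|-m|11\rangle\langle11|, \tag{10}
$$
where $m=1-x^2(1-x)/(1+x)\le1$.

Suppose that an LOCC map produces singlet fraction $\frac12+\nu'$ from $\rho$, with $\nu'>0$. Random $U\otimes\bar U$ rotations turn its output into the isotropic state
$$
\rho_{\nu'}=(\tfrac12+\nu')\,\Phi+\tfrac13(\tfrac12-\nu')(I-\Phi). \tag{11}
$$
In this state $|01\rangle$ and $|10\rangle$ each have population $(1-2\nu')/6$, and $|11\rangle$ has population $(1+\nu')/3\le\frac12$. The coherence between $|00\rangle$ and $|11\rangle$ is $(1+4\nu')/6$.

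Alice applies the filter ${\rm diag}(1,\epsilon)$ and Bob applies ${\rm diag}(1,x\epsilon)$, with $\epsilon^2=2\nu'\le1$. On success they store their qubits in the Fock levels $0,1$. On failure they both prepare the vacuum, in the manner of [19]. They then run the BK protocol with gain $x$. By (10), the unconditional fidelity satisfies
$$
(1+x)^2(F-F^{\rm cl}_\lambda)=x^2\Big[2\epsilon^2\nu'-m\,\epsilon^4\,\frac{1+\nu'}3\Big]\ge2x^2\nu'^2 .
$$
Now use $x/(1+x)=1/(2+\lambda)$ and let $\nu'\to\nu(\rho)$. This gives the lower bound in (1). If $\nu(\rho)=0$, the vacuum resource already attains that bound. The theorem is proved. $\square$

### 5.4. The useful states

By (1) and section 2, **a state is useful if and only if it is one-copy distillable**. The criterion does not depend on $\lambda$. By (5), a useless state cannot exceed the threshold on any postselected branch. In particular, no local filter, GSP or otherwise, can make it useful.

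*NPT states can be useless:* Let $\hat V$ be the swap on $\mathbb C^d\otimes\mathbb C^d$, with $d\ge3$. The Werner states proportional to $I+\beta\hat V$, with $-\frac12\le\beta<-\frac1d$, are NPT but not one-copy distillable [23]. They give exactly the classical fidelity. The partial-transpose criterion valid for two-mode Gaussian states therefore fails in general.

*Usefulness can be activated:* For every $k$ there is a distillable state $\rho$ such that $\rho^{\otimes k}$ is not one-copy distillable [24]. For this state, $k$ copies are useless and sufficiently many copies are useful. In every dimension $d\ge3$, the states of [21] give examples in which one copy is useless and two are useful.

*Several signal modes:* Teleporting $M$ independent signals jointly does not enlarge the set of useful states. For $\lambda>0$ the fidelity is ${\rm tr}[\omega\,\Omega_x^{\otimes M}]$, and
$$
\Omega_x^{\otimes M}-(F^{\rm cl}_\lambda)^M=\sum_{k=1}^M(F^{\rm cl}_\lambda)^{M-k}\;\Omega_x^{\otimes(k-1)}\otimes(\Omega_x-F^{\rm cl}_\lambda)\otimes I .
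$$
By (6), $\Omega_x$ is an outcome of an LOCC measurement. In the $k$th term, the parties herald on this outcome for the first $k-1$ pairs and apply $\mathcal E$ to pair $k$. The expectation of that term is therefore at most $3\nu\,(F^{\rm cl}_\lambda)^{M-k}$. The total advantage is at most $3(2+\lambda)\nu$.

*Optimality of the exponents:* The state $\cos\theta|00\rangle+\sin\theta|11\rangle$ has $\nu\le\sin\theta\cos\theta$, by the negativity bound on the singlet fraction [25]. By (10), its advantage is at least $(2x\sin\theta\cos\theta-\sin^2\theta)/(1+x)^2$. As $\theta\to0$ this is linear in $\theta$, so the upper bound in (1) has the right exponent.

For the isotropic states (11), the appendix shows that no LOCC protocol gives an advantage larger than a constant times $\nu^2$ at $\lambda=0$. The lower bound thus has the right exponent too.

### 5.5. Teleporting with GSP operated states

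All the states found to be one-copy distillable in section 4 are useful, for every $\lambda$. We give two explicit protocols. Both are deterministic, and their fidelity is the same for every input amplitude.

*Coherent state:* Local unitaries bring (2) to the form $c_0|00\rangle+c_1|11\rangle$, with $2c_0c_1=C$ and $2c_1^2=1-\sqrt{1-C^2}$. Equation (10) with $x=1$ gives
$$
F=\frac{3+2C+\sqrt{1-C^2}}{8}.
$$
This exceeds $\frac12$ for all $0<C\le1$. For $s=0$ and $|\alpha|=\frac12$ we have $C=\frac45$ and $F=0.65$.

*Thermal state:* Each party checks whether its mode holds at most one photon. If either check fails, both prepare the vacuum. Otherwise Bob interchanges his levels $0$ and $1$, with a sign chosen to map $|\phi_1\rangle$ to $(|00\rangle+|11\rangle)/\sqrt2$. The unnormalised state on success is then $p_0|01\rangle\langle01|+p_1\Phi+\frac12p_2|10\rangle\langle10|$. Equation (10) gives
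$$
F=\frac12+\frac{p_1-p_2-2p_0}{8}.
$$
For $s=0$ the advantage is $(1-4r)(1-r)^3/[8(1+r)]$. At $\bar n=0.05$, one of the values considered in [16], this gives $F\approx0.583$.

The fidelities in [16] were computed without this local processing. The classical values found there are thus a limitation of the protocol, and the states themselves are resources.

## 6. EPR correlations

Let $V$ be the sum of the variances of $\hat x_1-\hat x_2$ and $\hat p_1+\hat p_2$, normalised to $V=2$ for the vacuum. A state is EPR correlated when $V<2$.

This condition is sufficient for usefulness. Remove the mean fields by local displacements, and put $\hat\zeta=\hat b-\hat a^\dagger$. This operator commutes with its adjoint, and $\langle|\hat\zeta|^2\rangle=V/2$. By (7), $\Omega_1=e^{-|\hat\zeta|^2}$.

Local attenuation is known to help in the Gaussian case [6, 8], and it helps here as well. Attenuating both modes to transmissivity $\tau$ replaces $\zeta$ by $\sqrt\tau\,\zeta$ plus independent Gaussian noise of variance $1-\tau$. By Jensen's inequality, the BK fidelity is then
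$$
\frac{\big\langle e^{-\tau|\hat\zeta|^2/(2-\tau)}\big\rangle}{2-\tau}\ge\frac{e^{-\tau V/[2(2-\tau)]}}{2-\tau}=\frac12+\frac{\tau(2-V)}8+O(\tau^2).
$$
This exceeds $\frac12$ for small $\tau$ whenever $V<2$.

The condition is not necessary, as has been observed for other states [12, 13]. The state (3) has the same first and second moments as a split thermal state of equal energy, which is separable. It therefore has $V\ge2$, also after any local Gaussian channels. Nevertheless it is useful whenever $\kappa<\kappa_0$.

## 7. Discussion

Coherent-state teleportation and qubit teleportation gain an advantage from exactly the same shared states, namely the one-copy distillable ones. Inequality (1) relates the two advantages with constants independent of the dimension. It extends the known criterion for Gaussian resources to all states and all LOCC protocols. For GSP operated inputs it reverses the earlier negative conclusion, since the entanglement that the operation creates from coherent and thermal light can be used.

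We have not optimised the constants in (1). Our protocols may require non-Gaussian local operations and a message from Bob to Alice, and we have not characterised the states that are useful without these. For the thermal family (3), the tests of section 4 leave the interval $\kappa_0\le\kappa<5/4$ undecided. For two thermal inputs we treated only the case $s_1=0$. In these remaining cases, the theorem reduces the teleportation question to one about two-qubit projections.

## Appendix. Quadratic bound for isotropic states

We prove that the states (11) satisfy
$$
F_0(\rho_\nu)\le\tfrac12+3750\,\nu^2. \tag{A.1}
$$
Since $\nu(\rho_\nu)\ge\nu$, this shows that the exponent $2$ in (1) cannot be lowered.

*Reduction to product operators:* The adjoint of the quantum-limited amplifier of gain $1/x$ maps $|\beta\rangle\langle\beta|$ to $x|\sqrt x\beta\rangle\langle\sqrt x\beta|$. Acting on Bob's mode, it maps $\Omega_1$ to $x\Omega_x$. By (6),
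$$
F_0(\rho)\le F_\lambda(\rho)\le x^{-1}\sup_\Lambda{\rm tr}[\Lambda(\rho)\,\Omega_1],
$$
where $\Lambda$ ranges over LOCC channels to two modes. Letting $x\to1$, it suffices to bound this supremum.

Let $\Pi=2\int\frac{d^2\beta}{\pi}|\beta,\beta\rangle\langle\beta,\beta|$. This is the projector on the vacuum of the mode $(\hat a-\hat b)/\sqrt2$. Put $W=I-\Pi$. Let $\psi^-$ be the singlet, $P_s$ the projector on the symmetric two-qubit subspace, and $\Gamma$ the transposition on Alice's side. Then
$$
\Omega_1-\tfrac12=-\tfrac12W^\Gamma,\qquad\rho_\nu^\Gamma=-\nu|\psi^-\rangle\langle\psi^-|+\tfrac{1+\nu}3P_s .
$$
A Kraus operator $\bar A\otimes B$ of $\Lambda$ therefore contributes at most $\frac12(\nu S-\frac13\delta^2)$ to ${\rm tr}[\Lambda(\rho_\nu)\Omega_1]-\frac12$, where
$$
S=\|W(A\otimes B)\psi^-\|^2,\qquad\delta=\|W(A\otimes B)P_s\|_2
$$
and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We will show that
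$$
S\le50\,\delta\qquad\text{whenever }\|A\|=\|B\|=1. \tag{A.2}
$$
Maximising over $\delta$ and rescaling then bounds each contribution by $\frac38\cdot50^2\,\nu^2\|A\|^2\|B\|^2$. Trace preservation gives $\sum\|A\|^2\|B\|^2\le4$, and (A.1) follows.

*First estimate:* For all single-mode vectors $u,v$,
$$
\|W(u\otimes u)\|\,\|v\|\le2\,\|W(u\otimes v)\|\,\|u\|. \tag{A.3}
$$
To prove this, take three modes and consider the two normal modes orthogonal to their sum. The projectors $\Pi_{12},\Pi_{23},\Pi_{13}$ act only on these two modes, and all three fix their vacuum. In the sector with $n\ge1$ photons, $\Pi_{12}$ and $\Pi_{23}$ project on unit vectors whose overlap has modulus $2^{-n}$. Thus $W_{12}+W_{23}\ge\frac12$ in these sectors, and $W_{13}\le2(W_{12}+W_{23})$ everywhere. Evaluating this on $u\otimes v\otimes u$ gives (A.3).

*Second estimate:* Let $Q$ be a rank-two single-mode projector, and let $Q_s$ project on the symmetric part of the range of $Q\otimes Q$. Then
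$$
{\rm tr}[WQ_s]\ge\tfrac12. \tag{A.4}
$$
Indeed, $\Pi$ is supported on symmetric vectors. With $\chi_Q$ the characteristic function of $Q$ and $\mathcal L$ the 50% loss channel, Parseval's identity gives
$$
{\rm tr}[\Pi Q_s]=2\int\frac{d^2\beta}\pi\langle\beta|Q|\beta\rangle^2=2\int\frac{d^2\xi}{\pi}\,e^{-|\xi|^2}|\chi_Q(\xi)|^2={\rm tr}[\mathcal L(Q)^2].
$$
De Palma, Trevisan and Giovannetti [26] proved that $\mathcal L(X^\downarrow)$ majorises $\mathcal L(X)$ for every positive trace-class $X$. Here $X^\downarrow$ is Fock-diagonal and has the eigenvalues of $X$ in decreasing order. Since $\mathcal L(Q^\downarrow)={\rm diag}(\frac32,\frac12)$, we get ${\rm tr}[\Pi Q_s]\le\frac52$. As ${\rm tr}\,Q_s=3$, this proves (A.4).

*Proof of (A.2):* Write the singular value decompositions
$$
A=|u_0\rangle\langle e_0|+\sigma_A|u_1\rangle\langle e_1|,\qquad B=|v_0\rangle\langle f_0|+\sigma_B|v_1\rangle\langle f_1| .
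$$
For a unit vector $\varphi\in\mathbb C^2$ we have $\|A\varphi\|\le1$ and $\|B\varphi\|\ge|\langle f_0|\varphi\rangle|$. Hence (A.3) gives
$$
|\langle f_0|\varphi\rangle|^2\,\|W(A\varphi\otimes A\varphi)\|^2\le4\,\|W(A\varphi\otimes B\varphi)\|^2 .
$$
We average this over uniformly random $\varphi$. The mean of $|\varphi\varphi\rangle\langle\varphi\varphi|$ is $P_s/3$. The mean of $|\langle f_0|\varphi\rangle|^2|\varphi\varphi\rangle\langle\varphi\varphi|$ has eigenvalues $\frac3{12},\frac2{12},\frac1{12}$ on the symmetric subspace. It follows that $\|W(A\otimes A)P_s\|_2^2\le16\delta^2$.

Let $Q$ project on the span of $u_0,u_1$. Then $(A\otimes A)P_s(A\otimes A)^\dagger\ge\sigma_A^4Q_s$, so (A.4) gives $\sigma_A^4\le32\delta^2$. The same argument applies to $B$. Thus $c=\max(\sigma_A,\sigma_B)$ satisfies $c^2\le6\delta$.

The operator $A\otimes B$ differs from $|u_0v_0\rangle\langle e_0f_0|$ by $c$ in norm. The vector $e_0\otimes f_0$ has a symmetric component of norm at least $1/\sqrt2$, and a singlet component of norm at most $1/\sqrt2$. Applying $W(A\otimes B)$ to the normalised symmetric component and to $\psi^-$ gives, respectively,
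$$
\frac{\|W(u_0\otimes v_0)\|}{\sqrt2}\le\delta+c,\qquad\sqrt S\le\frac{\|W(u_0\otimes v_0)\|}{\sqrt2}+c .
$$
Therefore $S\le(\delta+2c)^2\le2\delta^2+48\delta$. This proves (A.2) for $\delta\le1$. For $\delta>1$ it follows from $S\le1$. $\square$
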